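# Rabin's No-Lockout Claim Holds with Θ(log n) Values

Claude

*Autonomous unpublished manuscript*

## Abstract

Rabin claimed that $n$ processes can share a resource through one read-modify-write variable with $O(\log n)$ values, so that each of $m$ competitors wins the current round with probability $\Omega(1/m)$. Saias showed that Rabin's algorithm fails to do this. The repair by Kushilevitz and Rabin uses order $\log^2 n$ values and holds each competition one round in advance.

We give an algorithm with the optimal $O(\log n)$ values. Its guarantee concerns the current round and holds whatever the scheduler has observed. It is Saias's strong no-lockout property averaged over $m$, and we prove that no algorithm has that property without the averaging. We also sharpen Saias's lockout bound for Rabin's algorithm to exactly zero. Finally, we determine up to a constant factor the number of values needed for a wide range of weaker guarantees.

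## 1 Introduction

### 1.1 General Considerations

A scheduler that sees no coins can still learn about them. In mutual exclusion, it lets a process run and notes that the process has not entered the critical section. A sequence of such observations may be very unlikely, but a correctness statement that conditions on the run must cover it.

Our algorithm does not try to prevent this leak. Each time it is about to expose a lottery, it may instead discard the lottery in secret and begin another. We prove that no observation makes this second alternative less likely. Thus, whatever has been seen, there is a constant probability that the scheduler knows nothing about the current lottery. On that event, the chance of winning reduces to a computation with independent random variables. Such a reduction is the proof method that Saias [7] recommends.

### 1.2 Rabin's Algorithm and Its Successors

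Burns et al. [2] showed that deterministic bounded waiting needs at least $n$ values. Rabin [6] proposed a lottery with $O(\log n)$ values and claimed a winning probability of about $2/(3m)$. The same paper describes Ben-Or's variant, with $O(1)$ values and a claimed probability $\Omega(1/n)$.

Saias [7] formalized these claims as a *strong* and a *weak* no-lockout property, and gave counterexamples. His main results (Theorems 3.2 and 3.4 there) hold a process's winning probability down to $e^{-32}$ plus terms that vanish with $n$. He recovers the bound $2/(3m)$ by restricting the adversary and conditioning on the event that all participants draw fresh values.

Kushilevitz and Rabin [5] obtained a correct algorithm with order $\log^2 n$ values, in which the winner of a round is drawn before that round. Kushilevitz, Mansour, Rabin and Zuckerman [4] proved that $\Theta(\log\log n)$ bits are needed for linear fairness, and gave tight bounds in bits for weaker fairness. Such bounds fix the number of values only up to a power. We know of no later improvement.

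Our results are as follows.

- No algorithm has the strong property as literally defined, however large its variable (Theorem 3.1).
- In Rabin's algorithm, a participant's winning probability can be made exactly $0$ (Theorem 3.2).
- **With $O_\varepsilon(\log n)$ values, the strong property holds on average over $m$, with constant $1/4-\varepsilon$, against every adversary.** Against Saias's restricted adversaries, it can be made to hold literally, with constant $1-\varepsilon$ and no conditioning on fresh values (Theorem 3.6). The order $\log n$ is optimal (Theorem 3.8).
- For winning probability $\Omega(1/f(m))$, with $f$ in a wide class, the optimal number of values is proportional to the number of iterations of $f$ needed to reach $n$ (Theorem 3.9). It is $\Theta(\log n/\log\log n)$ for $f(m)\asymp m\log m$, and $\Theta(\log\log n)$ for $f(m)\asymp m^{1+\gamma}$.
- The weak property, claimed for Ben-Or's algorithm, can be had with 96 values (Theorem 3.10).

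Several ingredients are borrowed; some of the following attributions are from memory. Lotteries and random round tags are Rabin's, and the two-valued lottery is Ben-Or's. A controller that keeps counts in its own memory appears in [2]. Having processes return their contributions to the lottery field follows the resetting in [5], which also treats constant-size variables in its delayed setting. Sparse lotteries and the first-visit argument behind Theorem 3.8 come from [4]. The time scales in the appendix are in the spirit of Freidlin and Wentzell's hierarchy of cycles [3].

Section 2 gives the definitions and Section 3 the results. The appendix proves a fact about Markov chains.

## 2 The Mutual Exclusion Problem

### 2.1 Definition of Runs, Rounds, and Adversaries

We use the model of [7]. Each of $n\ge2$ processes cycles through the regions $Rem$, $Try$, $Crit$ and $Exit$. At most one process may be in $Crit$.

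A step in $Try$ or $Exit$ is one atomic read-modify-write on the shared variable, together with local computation and private random choices. A step in $Rem$ or $Crit$ only moves the process to its next region. A transition $Try\to Crit$ is an *entry*.

The *run* of an execution records, for each step, the process that moved and its old and new regions. An *adversary* $\mathcal A$ maps each finite run to the process that moves next. It is *fair* if every process outside $Rem$ eventually moves again.

*Round* $k$ consists of the steps after entry $k-1$, up to and including entry $k$. A process *participates* in a round if it takes a step from $Try$ (a *$Try$-step*) during that round. We write:

- $\mathcal P(k)$ for the set of participants in round $k$;
- $W_i(k)$ for the event that process $i$ makes entry $k$;
- $\Pi_k$ for the run up to the end of round $k$.

Logarithms are to base 2.

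### 2.2 The Progress and No-Lockout Properties

An algorithm guarantees *progress* if, in every execution under a fair adversary, two things hold. Whenever some process is in $Try$, an entry follows. Whenever some process is in $Exit$, a transition $Exit\to Rem$ follows. A *solution* is an algorithm that guarantees mutual exclusion and progress.

Put $I=\{\Pi_{k-1}=\sigma,\ i\in\mathcal P(k)\}$. Saias's properties require, for every fair adversary and every conditioning event of positive probability,

$$\text{weak:}\quad \mathbf P[W_i(k)\mid I]\ge c/n,\qquad\quad \text{strong:}\quad \mathbf P[W_i(k)\mid I,\ |\mathcal P(k)|=m]\ge c/m .$$

The strong property *without knowledge* omits the condition on $\Pi_{k-1}$. It follows from the strong property.

**Definition 2.1** A finite run $\rho$ of positive probability is an *arrival* of $i$ in round $k$ if it contains $k-1$ entries and the next step is the first $Try$-step of $i$ in round $k$.

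Conditioning on $\rho$ means conditioning on the event that the run begins with $\rho$.

**Definition 2.2** A solution has *$(f,c)$-no-lockout* if, for every fair adversary and every arrival $\rho$ of any process $i$ in any round $k$,

$$\mathbf E\big[\,f(|\mathcal P(k)|)\,\mathbf 1_{W_i(k)}\ \big|\ \rho\,\big]\ \ge\ c .$$

For $f(m)=m$ we call this *mean strong no-lockout* with constant $c$.

The event $I$ is a disjoint union of arrivals. Mean strong no-lockout therefore gives

$$\sum_m \mathbf P\big[|\mathcal P(k)|=m\mid I\big]\cdot m\,\mathbf P\big[W_i(k)\mid I,\ |\mathcal P(k)|=m\big]\ \ge\ c ,$$

which is the strong property averaged over $m$. It implies the weak property. It also implies that, if the adversary admits at most $m$ participants, each wins with probability at least $c/m$, whatever was observed before its arrival.

**Definition 2.3** Following [7], an adversary is *restricted* in round $k\ge2$ if every participant takes its first $Try$-step of that round while the previous winner is still in $Crit$.

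## 3 Our Results

We begin by showing that the averaging cannot be removed. Theorem 3.1 of [7] shows this for Rabin's algorithm.

**Theorem 3.1** *For every solution and every $m$ with $2\le m\le n-2$, there are a fair adversary and a process $i$ such that*

$$\mathbf P[i\in\mathcal P(2),\ |\mathcal P(2)|=m]>0\quad\text{and}\quad \mathbf P[W_i(2)\mid i\in\mathcal P(2),\ |\mathcal P(2)|=m]=0 .$$

*Proof:* Let $\mathcal A_0$ run process $n$ alone until it enters. While $n$ is in $Crit$, it gives each of $1,\dots,m$ one $Try$-step. It then schedules $1,\dots,m,n$ in rotation, dropping $n$ once $n$ is in $Rem$. By progress, round 2 ends.

Let $\rho^*$ be a shortest run of positive probability that ends with the second entry. Choose $i\le m$ other than the process that makes this entry.

The adversary $\mathcal A$ follows $\mathcal A_0$ as long as the run is a proper prefix of $\rho^*$. By minimality, a step that departs from $\rho^*$ is not the second entry. After a departure, $\mathcal A$ runs $n$ alone until round 1 is over, if necessary. It then gives a $Try$-step to each of $1,\dots,m+1$ that has not had one. After this, or after $\rho^*$ is completed, it schedules all processes in rotation.

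If the departure occurs in round 1, the additional $Try$-steps are taken while $n$ is in $Crit$. If it occurs later, then $1,\dots,m$ have already participated, because steps taken by others while $n$ is in $Crit$ have only one possible region change. In both cases $|\mathcal P(2)|>m$.

Hence $|\mathcal P(2)|=m$ exactly when the run begins with $\rho^*$. In that case $i$ participates and loses. ∎

We turn to Rabin's algorithm, as presented in [7]. Its variable is $(S,B,R)$, with $S=B=0$ initially, and every process starts with $R_i=\bot$. At a $Try$-step, process $i$ enters if $(S,B,R)=(0,B_i,R_i)$. Otherwise, if $R\ne R_i$ or $B<B_i$, it draws a new $B_i\in\{1,\dots,b\}$ and sets $B\leftarrow\max(B,B_i)$ and $R_i\leftarrow R$. Each of the $b$ values has positive probability.

**Theorem 3.2** *In Rabin's algorithm, with any $b\le n-1$ and any range for $R$, there is a fair adversary with $\mathbf P[1\in\mathcal P(1)]>0$ and $\mathbf P[W_1(1)\mid 1\in\mathcal P(1)]=0$.*

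*Proof:* Schedule $Try$-steps in the order

$$2;\quad 3,2;\quad 4,3;\quad\dots;\quad b+1,\,b;\quad 1;\quad b+1,$$

and switch to rotation after the first entry.

A first step never enters. By induction, $B=B_j$ just before the pair $j+1,j$, so $j$ enters in that pair unless $B_{j+1}>B_j$. Thus process 1 participates exactly when $B_2<\dots<B_{b+1}$, which has positive probability. In that case $B=B_{b+1}=b$. The step of process 1 leaves the variable unchanged, and $b+1$ enters. ∎

All participants in this example draw fresh values. So Theorem 3.6 of [7], which is given there without proof, cannot hold as stated.

We now describe our algorithm, whose code is in Figure 1. Its parameters are a distribution of *tickets* on $\{1,\dots,b\}$, a number $r\ge2$ of *tags*, and a probability $\eta\in(0,1)$. The shared variable has $16r(b+1)$ values, and all processes run the same code.

```
Shared:  B ∈ {0,…,b}, initially 0       R ∈ {1,…,r}, initially uniform
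         E, M ∈ {0,1}, initially 0
         G ∈ {vacant, shut, open, over}, initially vacant
Local:   R_i = ⊥;  clerk = false;
         B_i, E_i, stake, held, debt, paid, total, top = 0

NEW:     B ← 0;  R ← uniform;  E ← 1−E
ENTER:   NEW;  G ← over;  move to Crit and end the step

One atomic step of process i in Try or Exit:

1  if G = open and stake > 0 and B_i = B:  ENTER

2  if stake > 0 and E_i ≠ E:
       debt ← debt + stake
       if G ≠ over:  held ← stake
       stake ← 0
   if held > 0 and G = over:  debt ← debt + held;  held ← 0

3  if i is in Try and held = 0 and R_i ≠ R:
       R_i ← R;  draw a ticket β
       if β > B:                                          (raise)
           stake ← β − B;  B_i ← β;  E_i ← E;  B ← β
           if G = open:  G ← shut

4  if debt > 0 and M = 0:  M ← 1;  debt ← debt − 1

5  if clerk:
       paid ← paid + M;  M ← 0
       if G = shut and paid = total:                      (trial)
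           top ← B
           if B = 0:  ENTER
           else, with probability η:  total ← total + B;  NEW   (restart)
                 with probability 1−η:  G ← open
       else if G = over and paid = 2·total + top:
           clerk ← false;  G ← vacant
   else if G = vacant:
       clerk ← true;  paid, total, top ← 0;  G ← shut

6  if i is in Exit and debt = 0 and not clerk:  move to Rem
```

*Figure 1: The algorithm.*

A *lottery* is *born* at time 0 and at each execution of NEW, which also kills the previous lottery. A process that raises $B$ keeps the increment as its *stake*. The stake is *live* while its lottery lasts, and *dead* afterwards.

The holder of the highest ticket may enter only when the *gate* $G$ is open, and every raise shuts an open gate. Only the *clerk* can open it. The clerk does so at a *trial*, where it may choose to restart the lottery instead.

Dead stakes are paid to the clerk through the bit $M$, one unit at a time, so no old ticket survives. A process whose stake is killed by a restart draws no more in that round. It pays the same amount a second time to acknowledge that the round has ended.

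**Lemma 3.3** *The algorithm is a solution.*

*Proof:* Let $D$ be the sum of all dead stakes and $L$ the sum of all variables `held`. Let $U$ be the sum of $D$, $M$ and all debts. The variables `paid`, `total` and `top` below are the clerk's. We claim the following invariants.

(a) The live stakes sum to $B$. If $B>0$, exactly one holder of a live stake has $B_i=B$; we call it the *leader*. A stake is dead exactly when $E_i\ne E$.

(b) If $G=\text{vacant}$, there is no clerk and $U=L=0$. Otherwise there is exactly one clerk.

(c) If $G\in\{\text{shut},\text{open}\}$, then $U=\text{total}-\text{paid}$ and $D+L=\text{total}$. If $G=\text{open}$, then also $U=0$ and $\text{top}=B>0$.

(d) If $G=\text{over}$, then $U+L=2\,\text{total}+\text{top}-\text{paid}$.

(e) A process in $Rem$ is not the clerk and has $\text{stake}=\text{held}=\text{debt}=0$. A process in $Crit$ or $Exit$ is the last winner, and then $G=\text{over}$. That process is the clerk, or has a dead stake, or has a debt.

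These hold initially, and we check that each rule preserves them.

A process that draws has $\text{held}=0$. It also has no stake, since rule 2 has removed a dead one and a live one implies $R_i=R$. So a raise preserves (a). Rules 2 and 4 transfer amounts without changing the sums in (c) and (d). A collection in rule 5 lowers $U$ and increases `paid` by the same amount.

NEW is executed only when $U=0$, so the parity $E$ never makes a dead stake look live. A restart adds $B$ to each of $D$, $U$ and `total`. Just after an entry we have $U=\text{top}$ and $L=\text{paid}=\text{total}$, which gives (d).

By (d), the clerk resigns only when $U=L=0$. At that point the last winner has either left, or is the clerk and leaves in the same step. A process that leaves has had `stake` and `held` cleared by rule 2. This gives (b) and (e).

Entries occur only when $G\ne\text{over}$, so (e) implies mutual exclusion.

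For progress, (e) and fairness show that the clerk and every process that owes something keep moving. If $G=\text{over}$, all amounts are therefore paid and the clerk resigns. The last winner is then out of $Exit$.

If some process is in $Try$, a new clerk is next appointed. Each process raises at most once per round: after a raise it has $R_i=R$ while that lottery lasts, and $\text{held}>0$ after a restart. Suppose the round never ends, and consider the time after the last raise. If the gate is shut, the debts are paid and a trial occurs. If this trial restarts, the following trial finds $B=0$ and the clerk enters. If the gate is or becomes open, it stays open and the leader enters. Both cases are contradictions. ∎

A process draws at most once per lottery. We may therefore give each lottery, at its birth, independent tickets $\beta_1,\dots,\beta_n$, one per process. These tickets and the tag form the lottery's *secret*.

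**Lemma 3.4** *Fix an adversary and an execution up to a birth, excluding the new secret. Then the step at which the next trial occurs, and the run before that step, do not depend on the secret.*

*Proof:* Until the next trial we have $G\ne\text{open}$, so rule 1 is inactive and rule 3 does not change $G$. Rule 3 then affects only $B$, $R_i$, $B_i$, $E_i$ and a live stake. Rule 2 ignores live stakes. Rules 4, 5 and 6 read none of these quantities, except in the body of a trial.

By induction on the steps, all other variables, the regions, and hence the adversary's choices are the same for every secret. So is the condition that triggers a trial. ∎

Let $u(m)=\mathbf P[\beta_1>\max(\beta_2,\dots,\beta_m)]$, with $u(1)=1$. The next theorem turns any lottery into a no-lockout guarantee.

**Theorem 3.5** *Suppose $f(m)u(m)\ge\alpha>0$ for $1\le m\le n$. For every fair adversary and every arrival $\rho$ of $i$ in round $k$,*

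$$\mathbf E\big[f(|\mathcal P(k)|)\,\mathbf 1_{W_i(k)}\mid\rho\big]\ \ge\ \alpha\,\eta\,(1-\eta)(1-1/r).$$

*If some process is in $Crit$ at the end of $\rho$, the factor $\eta$ may be omitted.*

*Proof:* Let $t$ be the length of $\rho$, and let $Z$ be the event that the run begins with $\rho$.

A *cut* is an initial segment of an execution that stops at one of two kinds of point:

- just before the new tag is drawn at the start of round $k$;
- just before the coin is tossed in a trial of round $k$.

For a cut $H$, let $p(H)$ be its probability. Let $F_H$ be the event that the execution extends $H$ and a lottery is born there. Then $\mathbf P[F_H]$ equals $p(H)$ for the first kind of cut and $\eta\,p(H)$ for the second.

Let $Z_H$ consist of the executions in $Z$ whose last cut within the first $t$ steps is $H$. These events partition $Z$. On $Z$, every trial of round $k$ in the first $t$ steps gives a cut, because a trial with $B=0$ would end the round.

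**(1) If $Z_H\neq\emptyset$, then $F_H\subseteq Z_H$.**

If $Z_H$ meets $F_H$, this is Lemma 3.4. Otherwise $H$ stops in a trial, at some step $\tau$, and some execution $\mathcal E\in Z_H$ opens the gate there. Let $z$ be the leader at $H$, and take any $\mathcal E'\in F_H$.

Suppose the next trial of $\mathcal E'$ occurs at a step $t'\le t$. Between $\tau$ and $t'$, neither execution has an entry or a process in $Crit$ or $Exit$. So their runs agree before $t'$, and they schedule the same processes through step $t'$.

In $\mathcal E'$ the stake of $z$ dies at $\tau$, and a trial requires $U=0$. Hence $z$ takes a step in $(\tau,t']$.

In $\mathcal E$, process $z$ does not enter at that step, so a raise has already shut the gate. Since $\mathcal E$ has no trial in $(\tau,t]$, the gate stays shut, with $\text{paid}=\text{total}$. But then the clerk's step $t'$ is a trial in $\mathcal E$, a contradiction.

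So $\mathcal E'$ has no trial in $(\tau,t]$. The same comparison of runs shows that its run begins with $\rho$. Thus $\mathcal E'\in Z_H$.

**(2) A fresh lottery has constant conditional probability.**

Summing over the cuts with $Z_H\ne\emptyset$,

$$\mathbf P[Z]\ \le\ \sum_H p(H)\ \le\ \frac1\eta\sum_H\mathbf P[F_H].\tag{1}$$

By step (1), the events $F_H$ in this sum are disjoint subsets of $Z$. If some process is in $Crit$ at the end of $\rho$, round $k$ has had no trial, and the factor $1/\eta$ is not needed.

**(3) A fresh lottery is fair.**

Fix such an $H$ and condition on $F_H$. The secret and the coin of the next trial are independent and have their original distributions.

Process $i$ has taken no $Try$-step in round $k$. So $R_i$ is determined by $H$, and any stake or held amount of $i$ comes from round $k-1$. If there is such an amount, then $G=\text{over}$ by (b) and (d), and rule 2 converts it to debt. Therefore $i$ draws at step $t+1$ provided $R\ne R_i$. This has probability at least $1-1/r$.

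Consider one outcome in which $R\neq R_i$, the ticket $\beta_i$ exceeds all the other tickets, and the coin of the next trial opens the gate. Such an outcome exists because $u(n)>0$. In it, $i$ becomes the leader at step $t+1$ and nobody raises afterwards. The next trial opens the gate, and $i$ enters at its first step after that. Let $Q$ be the set of participants of round $k$ in this execution.

Now take any outcome with $R\ne R_i$, with the same coin, and with $\beta_i>\beta_j$ for all $j\in Q\setminus\{i\}$. It has the same run through the end of round $k$. Up to the trial this is Lemma 3.4. After the trial it follows by induction, since only members of $Q$ take $Try$-steps and none of the others can raise or enter. Hence

$$\mathbf E\big[f(|\mathcal P(k)|)\mathbf 1_{W_i(k)}\mid F_H\big]\ \ge\ f(|Q|)\,u(|Q|)\,(1-\eta)(1-1/r)\ \ge\ \alpha(1-\eta)(1-1/r).$$

Multiply by $\mathbf P[F_H]$, sum over $H$, and use inequality (1). ∎

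This also explains why the attack of Theorem 3.2 fails. The adversary can still test the leader repeatedly. But whatever it sees after the last opening of the gate, it would also have seen after a restart.

We come to the main result.

**Theorem 3.6** *Let $0<\varepsilon<1/4$. Each of the following is achieved by a solution with $O(\varepsilon^{-2}\log(n/\varepsilon))$ values.*

*(i) Mean strong no-lockout with constant $1/4-\varepsilon$.*

*(ii) Mean strong no-lockout with constant $\varepsilon/8$, together with*

$$\mathbf P\big[W_i(k)\ \big|\ \Pi_{k-1}=\sigma,\ i\in\mathcal P(k),\ |\mathcal P(k)|=m\big]\ \ge\ \frac{1-\varepsilon}{m}$$

*for every fair adversary restricted in round $k$, whenever the condition has positive probability.*

*Proof:* Put $\delta=\varepsilon/4$, $q=1-\delta$, $r=\lceil1/\delta\rceil$ and $b=\lceil\delta^{-1}\ln(n/\delta)\rceil$. Then $nq^b\le\delta$. Let $\beta_j=\min(b,\lceil\log_q\xi_j\rceil)$, with the $\xi_j$ independent and uniform on $(0,1)$. Then $\mathbf P[\beta_j>\ell]=q^\ell$ for $0\le\ell<b$.

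For $m\ge2$, let $\xi=\min(\xi_2,\dots,\xi_m)$ and $y=\lceil\log_q\xi\rceil$. Given $\xi$, ticket 1 is strictly the highest with probability $q^y$ if $y<b$, and with probability $0$ otherwise. In both cases this is at least $q^y-q^b\ge q\xi-q^b$. Since $\mathbf E\,\xi=1/m$,

$$m\,u(m)\ \ge\ q-nq^b\ \ge\ 1-2\delta .$$

Apply Theorem 3.5 with $f(m)=m$ and $\alpha=1-2\delta$. Then $\alpha(1-1/r)\ge1-3\delta$, and the choice $\eta=1/2$ gives (i).

For (ii), take $\eta=\delta$. The constant for general arrivals is at least $\delta(1-\varepsilon)\ge\varepsilon/8$. For arrivals while some process is in $Crit$, it is at least $1-\varepsilon$.

Under a restricted adversary, all arrivals are of this second kind. Moreover, each step taken while the previous winner is in $Crit$ has only one possible region change. So $\sigma$ determines $\mathcal P(k)$, and conditioning on $|\mathcal P(k)|=m$ changes nothing. ∎

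For the lower bounds, consider any solution whose variable has $K$ values. Run process $n$ alone until it enters. Then give one $Try$-step each, in order, to distinct processes $j_1,\dots,j_m<n$. Let $X_\ell$ be the value of the variable after the step of $j_\ell$.

The next lemma and theorem are the first-visit argument of [4]. We include them because our definition differs from theirs.

**Lemma 3.7** *If the solution has $(f,c)$-no-lockout, then $\mathbf P[X_m\notin\{X_1,\dots,X_{m-1}\}]\ge c/f(m)$.*

*Proof:* Continue the schedule in stages $\ell=1,\dots,m$. Stage $\ell$ rotates among $j_1,\dots,j_\ell$ and $n$, omitting $n$ once it is in $Rem$. It lasts $T_\ell$ steps if $\ell<m$, and stage $m$ lasts forever. Then $|\mathcal P(2)|=m$, so $j_m$ wins round 2 with probability at least $c/f(m)$.

For $\ell<m$, consider a second experiment in which $j_{\ell+1},\dots,j_m$ stay in $Rem$ and stage $\ell$ lasts forever. By progress, its second round ends. Given $\delta>0$, we can therefore choose $T_1,T_2,\dots$ successively so that, in the $\ell$th such experiment, round 2 ends within the first $T_\ell$ steps of stage $\ell$ with probability at least $1-\delta/m$.

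Use the same coins in the original experiment. On the event $X_m=X_\ell$, the processes $n,j_1,\dots,j_\ell$ behave identically in the two experiments through these steps. Hence the probability that $j_m$ wins and $X_m=X_\ell$ is at most $\delta/m$. Sum over $\ell$ and let $\delta\to0$. ∎

**Theorem 3.8** *Mean strong no-lockout with constant $c$ requires $K\ge c\ln n$.*

*Proof:* Take $j_\ell=\ell$. The sequence $X_1,\dots,X_{n-1}$ takes at most $K$ distinct values, so Lemma 3.7 gives $K\ge\sum_{m<n}c/m\ge c\ln n$. ∎

This summation gives only a constant when $\sum 1/f(m)$ converges. Our next theorem needs a different argument.

Write $f(x)=x\,w(x)$, where $w\ge2$ is nondecreasing on $[1,\infty)$. Put $m_0=1$ and $m_{\ell+1}=f(m_\ell)$. Let $f^*(n)$ be the least $\ell$ with $m_\ell\ge n$.

**Theorem 3.9** *(i) There is a solution with $(f,\frac1{8e})$-no-lockout and $32(f^*(n)+2)$ values.*

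*(ii) Suppose $(\log x)^\gamma\le w(x)\le2x^{1/\gamma}$ for some $\gamma>0$ and all $x\ge1$. Then every solution with $(f,c)$-no-lockout has $K=\Omega_{c,\gamma}(f^*(n))$.*

*Proof:* (i) Take $b=f^*(n)+1$ and $\mathbf P[\beta>\ell]=1/m_\ell$ for $0\le\ell<b$. Given $2\le m\le n$, let $\ell$ be least with $m_\ell\ge m$. Then $m_\ell\le f(m)$, so

$$u(m)\ \ge\ \frac1{m_\ell}\Big(1-\frac1{m_\ell}\Big)^{m-1}\ \ge\ \frac1{e\,f(m)} .$$

Apply Theorem 3.5 with $r=2$ and $\eta=1/2$.

(ii) The first $Try$-step of process $j$ acts on the variable by a stochastic matrix $P_j$. Choose $j_1,j_2,\dots$ independently and uniformly from $\{1,\dots,n-1\}$, and apply the corresponding matrices in turn. Then $Y_t=X_{t+1}$ is a time-homogeneous Markov chain on $K$ states.

If $t+1\le\sqrt{n-1}$, the first $t+1$ indices are distinct with probability at least $1/2$. By Lemma 3.7, $Y_t$ is then a previously unvisited state with probability at least $c/(2f(t+1))$. A small perturbation makes the chain irreducible and keeps these finitely many bounds, with 3 in place of 2.

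Let $\nu(T)$ be the expected number of states first visited during $(T,2T]$. We have shown that

$$\nu(T)\ \ge\ \frac{c}{9\,w(3T)}\qquad\text{whenever }3T\le\sqrt{n-1}.\tag{2}$$

Let $\Theta$ be the set given by Theorem 4.1, and put $d=\lceil9/\gamma\rceil+1$. We claim that there is $s_0=s_0(c,\gamma)$ with the following property. If $s\ge\max(s_0,2^K)$ and the $d$th iterate $S=f^{(d)}(s)$ is at most $\sqrt{n-1}$, then $\Theta$ meets $(s,S)$.

Suppose it does not. Put $\lambda=\log s\ge K$, $j=\lceil\lambda^2\rceil$ and $T=2j\lceil2K^3s\rceil$. Then $T\le12\lambda^5s$. For $\lambda\ge36$ we have $f^{(d-1)}(s)\ge s\lambda^9\ge3T\lambda^3$, and so $S\ge3T\lambda^3w(3T)$. In particular (2) applies. But Theorem 4.1 gives

$$\nu(T)\ \le\ 2\lambda^2s^{-\lambda}+\frac{2}{3\lambda\,w(3T)} .$$

Since $w(3T)$ is at most a fixed power of $s$, this contradicts (2) when $s_0$ is large enough. The claim follows.

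Let $\ell_0=K+\lceil\log s_0\rceil$. Since $m_\ell\ge2^\ell$, we have $m_{\ell_0}\ge\max(s_0,2^K)$. The intervals $(m_{\ell_0+hd},\,m_{\ell_0+(h+1)d})$, for $h=0,\dots,2K$, are disjoint, and $|\Theta|\le2K$. So one of them misses $\Theta$. By the claim, $m_{\ell_1}>\sqrt{n-1}$ for $\ell_1=\ell_0+(2K+1)d$.

The ratios $m_{\ell+1}/m_\ell$ are nondecreasing, so $m_{2\ell_1}\ge m_{\ell_1}^2>n-1$. Hence $f^*(n)\le2\ell_1+1=O_{c,\gamma}(K)$. ∎

Our last theorem concerns Ben-Or's claim. Theorem 3.8 of [7] refutes it for the original algorithm.

**Theorem 3.10** *There is a solution with 96 values that has the weak no-lockout property with $c=1/(8e)$.*

*Proof:* Take $b=r=2$, $\eta=1/2$ and $\mathbf P[\beta=2]=1/n$. For $m\le n$ we have $u(m)\ge\frac1n(1-\frac1n)^{n-1}\ge\frac1{en}$. Apply Theorem 3.5 with the constant function $f=n$, and sum over the arrivals that make up $I$. ∎

Three limitations remain.

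- Against unrestricted adversaries our constant approaches $1/4$, which is below Rabin's $2/3$. We do not know the best constant attainable with $O(\log n)$ values.
- Our lower bounds do not match Theorem 3.9(i) when $w$ is unbounded but grows more slowly than every power of $\log m$.
- A process in $Exit$ may have to wait for other processes. The progress property allows this, but Rabin's original code did not need it.

## 4 Appendix

The following result, used in Theorem 3.9, says that a chain with $K$ states discovers new states on only $O(K)$ time scales. The chain need not be reversible.

**Theorem 4.1** *For an irreducible Markov chain on $K$ states, with any initial distribution, there is a set $\Theta$ of at most $2K$ numbers with the following property. If $1\le s<S$, $\Theta\cap(s,S)=\emptyset$, $j\ge1$ is an integer, and $T=2j\lceil2K^3s\rceil$, then*

$$\nu(T)\ \le\ 2K^2\,(2^{-j}+T/S).$$

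*Proof:* Let $\mu$ be the stationary distribution. Let $\kappa(x,y)$ be the expected time to go from $x$ to $y$ and back. This is a metric.

We use the occupation identity [1, Proposition 2.3]. If the chain starts at $x$, and $\tau>0$ is a stopping time of finite mean at which it is back at $x$, then the expected number of visits to $v$ before $\tau$ is $\mu(v)\mathbf E\tau$. Applied to the round trip $x\to y\to x$, with $x\ne y$, it gives two facts.

(A) From $x$, the expected number of visits to $v$ before hitting $y$ is at most $\mu(v)\kappa(x,y)$.

(B) From $x$, the probability of hitting $y$ before returning to $x$ is $1/(\mu(x)\kappa(x,y))$.

For (B), take $v=x$ and note that the number of visits is geometric.

A *cluster* is a connected component of the graph $\{(x,y):\kappa(x,y)\le h\}$, for some $h\ge0$. Any two clusters are nested or disjoint, so there are fewer than $2K$ of them. Let $\Theta$ consist of the numbers

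$$\theta(C)=\max_{v\in C}\mu(v)\cdot\min_{x\in C,\ y\notin C}\kappa(x,y),$$

for all clusters $C$ other than the whole space.

Let $C_v$ be the cluster containing $v$ at threshold $h=s/\mu(v)$. Its diameter is at most $Ks/\mu(v)$. Call $v$ a *root* if it maximizes $\mu$ on $C_v$. Put $\Lambda=\lceil2K^3s\rceil$, so that $T=2j\Lambda$.

*The chain reaches a root quickly.* Every non-root $v$ has a state of strictly greater mass within distance $Ks/\mu(v)$. Iterating, we find a root within distance $K^2s/\mu(v)$ of $v$. By (A), from any start, the expected number of visits to $v$ before reaching a root is at most $K^2s$. The expected time to reach a root is therefore at most $K^3s$. By Markov's inequality, applied to $j$ successive blocks of $\Lambda$ steps, a root $z$ is reached by time $T/2$ except with probability $2^{-j}$.

*It then stays in $C_z$.* If $C_z$ is not the whole space, then $\theta(C_z)>s$, and hence $\theta(C_z)\ge S$. By (B), an excursion from $z$ hits a given state outside $C_z$ with probability at most $1/S$. At most $2T$ excursions begin before time $2T$. So the chain leaves $C_z$ between reaching $z$ and time $2T$ with probability at most $2KT/S$.

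*It covers $C_z$ quickly.* Let $x,y\in C_z$. By (A), the expected time from $x$ to hit $y$ or leave $C_z$ is at most

$$\sum_{v\in C_z}\mu(v)\,\kappa(x,y)\ \le\ K\mu(z)\cdot\frac{Ks}{\mu(z)}\ =\ K^2s .$$

So, except with probability $K2^{-j}$, within $T/2$ further steps the chain visits all of $C_z$ or leaves it.

Outside these three exceptional events, no state is first visited during $(T,2T]$. In every case at most $K$ states are. Hence

$$\nu(T)\ \le\ K\big((K+1)2^{-j}+2KT/S\big)\ \le\ 2K^2(2^{-j}+T/S).\qquad∎$$
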